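# Locating the birth of a metastable helium Bose–Einstein condensate with the ion signal alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the ion flux of a harmonically trapped Bose gas as it crosses the condensation threshold. The flux has no break in slope at the threshold, whatever the strength of the repulsion. In the dilute limit its onset has a universal shape, which we obtain in closed form. The maximum of the second derivative, used so far to mark the threshold, comes late by an amount of order $(a/\lambda)^{2/3}$, where $a$ is the scattering length and $\lambda$ the thermal wavelength. A fit to the onset shape reduces the error to $o(a/\lambda)$. The same record then gives the temperature, the atom number and the two- and three-body ionization rate constants, without detecting any neutral atom. We also find how many ions this requires.

## 1. Introduction

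A cloud of metastable helium (He*) emits ions through two- and three-body collisions, so its density can be followed in real time. Seidelin *et al.* [1] saw the slope of the ion signal change rapidly when a condensate appeared, and proposed this as a precise marker of the threshold. Their quantitative work was limited by the time-of-flight (TOF) calibration, which depended on temperature. The method they proposed for avoiding that calibration was defeated by heating.

Ref. [2] went further. It identified the threshold with the maximum of the second derivative of the signal, measured the temperature there by TOF, and compared the ion rate with its threshold value to first order in $a/\lambda$. Together with earlier condensate data [3], this gave $a=11.3^{+2.5}_{-1.0}$ nm. Spectroscopy later gave $a=7.512$ nm [4]. To our knowledge, neither the shape of the signal around the threshold nor the accuracy of this criterion has been derived.

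Several ingredients are known. Averaging over a trap weakens critical singularities [5], and relates derivatives of global quantities to integrals of local ones [6]. Just past the threshold, most added atoms still join the thermal cloud [7]. The local collision rates of a partly condensed gas are given in Ref. [8].

In this paper, after describing the model, we show that the signal has no break, derive its onset along an arbitrary smooth ramp, and calculate the delay of the second-derivative criterion. We then invert the onset to obtain the threshold and the rate constants from one record. The longer proofs are in the appendices.

## 2. Setup and model

We consider a cloud in equilibrium in a harmonic trap of mean frequency $\bar\omega$. We work in the thermodynamic limit, using the local density approximation. We write

$$
\zeta=\zeta(3/2),\quad \varepsilon=\frac a\lambda,\quad \theta=2\zeta\varepsilon,\quad n_c=\frac{\zeta}{\lambda^3},\quad \nu=\frac{\mu}{k_BT},\quad N_T=\Big(\frac{k_BT}{\hbar\bar\omega}\Big)^3 .
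$$

The small parameter $\theta$ is the interaction energy $4\pi\hbar^2an_c/m$ in units of $k_BT$. We also write $G(\nu)=g_{3/2}(e^\nu)$ for the Bose function, and $x_+=\max(x,0)$.

A uniform gas has density $\lambda^{-3}h_1(\nu)$ and produces $\lambda^{-3}\sum_{k=1}^3\gamma_kh_k(\nu)$ ions per unit volume and time. Here

$$
\gamma_1=1/\tau',\qquad \gamma_2=\beta/2\lambda^3,\qquad \gamma_3=L/3\lambda^6,
$$

with the background, two-body and three-body constants $\tau',\beta,L$ defined as in Ref. [1]. For condensed and thermal densities $n_0$ and $n_t$, the result of Ref. [8] is

$$
h_2=\frac{\lambda^6}{2}(n_0^2+4n_0n_t+2n_t^2),\qquad
h_3=\frac{\lambda^9}{6}(n_0^3+9n_0^2n_t+18n_0n_t^2+6n_t^3). \tag{1}
$$

Integration over the trap gives the atom number and the ion rate:

$$
N=N_TH_1(\nu),\qquad \Phi=N_T\sum_k\gamma_kH_k(\nu),\qquad H_k=J^{3/2}h_k, \tag{2}
$$

where

$$
J^\alpha h(\nu)=\frac1{\Gamma(\alpha)}\int_0^\infty h(\nu-u)\,u^{\alpha-1}du .
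$$

We use three properties of the local rates. Below, $K$ is any fixed number and $C$ is a constant.

**(A)** The $h_k$ are non-negative and locally bounded, and $h_k\le Ce^\nu$ for $\nu<0$.

**(B)** Let $\nu_c=c\theta$ be the threshold, with $c\ge0$ fixed. As $\theta\to0$, $h_k\to G^k$ locally uniformly on $\nu<0$, and $h_k\le Ce^\nu$ for $\nu\le\nu_c$ with $C$ independent of $\theta$. Uniformly for $-K\le x\le K\theta^{-1/3}$,

$$
h_k(\nu_c+\theta x)=\zeta^k\Big[1+\sum_{m=1}^k\binom km\frac{x_+^m}{m!}\Big](1+o(1)). \tag{3}
$$

This is Eq. (1) with $n_t\simeq n_c$ and $n_0\simeq x_+n_c$.

**(C)** For $-K\theta\le\nu\le0$, a change of temperature at fixed $\nu$ changes $H_k$ by at most $C|\Delta\varepsilon|$. This concerns only the uncondensed cloud, and is needed only if $T$ varies during the record.

Appendix B verifies these properties in the model of Ref. [1], where $c=0$, and in the Hartree–Fock model of Ref. [2], where $c=2$. It also proves (A) and (B) for $k=1,2$ from the many-body Hamiltonian, again with $c=2$. Our results for two-body ionization at constant temperature therefore involve no mean-field approximation. For three-body ionization we rely on Eq. (1).

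Critical fluctuations move $\nu_c$ only by $O(\varepsilon^2\ln\varepsilon)$ [9], which is below the resolution considered here.

We will need the ideal-gas constants

$$
R_k=J^{3/2}G^k(0),\qquad S_k=J^{1/2}G^k(0),\qquad s_k=\frac{S_k}{\zeta^{k-1}\zeta(2)} .
$$

One has $R_1=\zeta(3)$ and $S_1=\zeta(2)$, while $R_2/2\simeq0.33$ and $R_3/3\simeq0.22$ [2]. Since $s_k$ is a weighted average of $(G/\zeta)^{k-1}$, we have $1=s_1>s_2>s_3>0$.

## 3. Monitoring the birth of the condensate

### 3.1. The slope of the ion signal

Our first result does not require the gas to be dilute.

**Theorem 1.** *Assume (A). At fixed temperature, $\Phi$ is a continuously differentiable function of $N$. Its slope is the ion production integrated along a straight line through the trap centre, divided by the density integrated along the same line. For $\delta>0$,*

$$
|H_k'(\nu+\delta)-H_k'(\nu)|\le 2\sqrt{\delta/\pi}\,\sup_{\nu'\le\nu+\delta}h_k(\nu'). \tag{4}
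$$

*Proof.* Let

$$
\mathcal K(x,x')=\pi^{-1/2}\big[(x-x')_+^{-1/2}-(-x')_+^{-1/2}\big],
$$

where each power is zero for a negative argument. Then

$$
J^{1/2}h(\nu+\delta)-J^{1/2}h(\nu)=\int\mathcal K(\delta,x')\,h(\nu+x')\,dx' . \tag{5}
$$

The positive and negative parts of $\mathcal K(\delta,\cdot)$ each have integral $2\sqrt{\delta/\pi}$. Since $h\ge0$, the function $J^{1/2}h$ obeys the bound (4) and is continuous.

By Fubini's theorem $H_k=J^1J^{1/2}h_k$, so $H_k'=J^{1/2}h_k$. As $H_1'>0$, the slope $d\Phi/dN=\sum_k\gamma_kH_k'/H_1'$ is continuous. Along a line through the centre the potential is quadratic in the coordinate, so each line integral is the same multiple of $J^{1/2}h_k$. ∎

Even a jump in the central density would thus leave the slope continuous. The feature seen in Ref. [1] must be a rapid crossover.

### 3.2. The onset during the evaporation ramp

Let $\ln N(t)$ and $\ln T(t)$ have first and second derivatives bounded independently of $\theta$. They are otherwise arbitrary, so heating and losses to the rf-knife are allowed. The threshold is crossed at $t_c$, at a rate

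$$
\Lambda=\frac{d}{dt}\ln\frac N{T^3}\Big|_{t_c}
$$

bounded below by a positive constant. Reversing time describes the death of the condensate.

From now on $\theta$, $N_T$ and $\gamma_k$ denote values at $t_c$, and the $\gamma_k$ are treated as free parameters. Define

$$
t_0=\frac{\theta H_1'(\nu_c)}{\Lambda H_1(\nu_c)}\simeq\frac{\zeta(2)}{\zeta(3)}\frac\theta\Lambda,\qquad y=\frac{t-t_c}{t_0},\qquad
F_k(x)=\sum_{m=1}^k\binom km\frac{x_+^{m+3/2}}{\Gamma(m+5/2)} .
$$

Let $x$ be the instantaneous value of $(\nu-\nu_c)/\theta$. When positive, it is to leading order the central condensate density in units of $n_c$.

**Theorem 2.** *Assume (A)–(C). As $\theta\to0$, uniformly for $|y|\le K\theta^{-1/3}$,*

$$
y=x+\theta^{1/2}\Big[\frac{\zeta}{\zeta(2)}F_1(x)+o(1)(1+|x|)^{5/2}\Big], \tag{6}
$$

$$
\Phi(t)=\Phi_c+B(t-t_c)+N_T\theta^{3/2}\sum_k\gamma_k\zeta^k\Big[F_k(x)-s_kF_1(x)+o(1)(1+|x|)^{k+3/2}\Big]. \tag{7}
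$$

*Here $\Phi_c=\Phi(t_c)=N_T\sum_k\gamma_kR_k\,(1+o(1))$, and $B$ is a constant with $|B|\le C\Phi_c$.*

The proof is in Appendix A. The ramp enters only through the linear background and the time unit $t_0$.

For bounded $y$ one can set $x=y$. The signal then leaves its background as a sum of the powers $5/2$, $7/2$ and $9/2$ of $t-t_c$. These correspond to $N_0$, $N_0^{7/5}$ and $N_0^{9/5}$ for a Thomas–Fermi condensate of $N_0$ atoms.

### 3.3. The maximum of the second derivative

We now neglect background ionization, which is small near the threshold [1]. The relative weight of three-body collisions is

$$
r=\zeta\gamma_3/\gamma_2=2Ln_c/3\beta .
$$

Take $k=2$ if $r=0$, and $k=3$ if $r$ stays bounded away from zero.

A measured second derivative is a finite difference. Let $t_*$ maximize the second difference of $\Phi$, with step $\kappa\theta^{2/3}/\Lambda$, over $|t-t_c|\le K\theta^{2/3}/\Lambda$ with $K$ large enough. We take $\theta\to0$ and then $\kappa\to0$.

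**Corollary.** *With $u_2=(\sqrt{19}-3)/2$ and $u_3=7/2$,*

$$
\frac{\Lambda(t_*-t_c)}{\varepsilon^{2/3}}\to\frac{\zeta(2)}{\zeta(3)}\Big(1+\frac25u_k\Big)\big[2\zeta(2)\Gamma(\tfrac52)u_k\big]^{2/3}
\simeq\begin{cases}3.6,&k=2,\\ 20,&k=3.\end{cases} \tag{8}
$$

*If $f_3$ is the limiting three-body share of $\Phi_c$, then*

$$
\frac{\Phi(t_*)}{\Phi_c}\to1+f_3\frac{[\frac72\zeta(2)\Gamma(\frac52)]^3}{\Gamma(\frac{11}2)R_3}\simeq1+13f_3 . \tag{9}
$$

*Proof.* Put $x=\theta^{-1/3}\xi$ and $u=\zeta\xi_+^{3/2}/[\zeta(2)\Gamma(5/2)]$. By (6),

$$
\theta^{1/3}y\to Y=\xi(1+2u/5),\qquad dY/d\xi=1+u .
$$

By (7), the nonlinear part of $\Phi$, divided by $N_T\gamma_k\zeta^k\theta^{1-k/3}$, tends to $\xi_+^{k+3/2}/\Gamma(k+5/2)$. Both limits are uniform on bounded intervals, so the second differences converge too.

The limit is twice continuously differentiable in $Y$, with second derivative proportional to

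$$
\frac{u^{(2k-1)/3}\,[\,2k+1+2(k-1)u\,]}{(1+u)^3}.
$$

This vanishes at $u=0$ and as $u\to\infty$. Its only positive stationary point solves $5-6u-2u^2=0$ for $k=2$, and $(7-2u)(5+2u)=0$ for $k=3$. Substituting $u_k$ into $Y$ and into (7) gives (8) and (9). ∎

The interaction shift of the threshold is of order $\varepsilon$ [2, 9]. In the dilute limit the delay (8) is therefore larger than the shift one would like to test. When three-body collisions contribute, the error in the threshold ion rate does not even tend to zero.

## 4. Rate constants of ionizing collisions

### 4.1. Inverting the onset

We assume that $a$ and $\bar\omega$ are known, and that ions are detected with a constant efficiency $\eta$. For bounded $y$ and $r$, Theorem 2 reads

$$
\frac{\Phi(t)}{\Phi_c}=1+\frac{B}{\Phi_c}(t-t_c)+\sum_{m=1}^3A_m\frac{(t-t_c)_+^{m+3/2}}{\Gamma(m+5/2)}+o(\theta^{3/2}). \tag{10}
$$

With $p_k=k-s_k$, the coefficients are

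$$
A_m=\frac{\zeta^2\,\theta^{3/2}\,c_m}{(R_2+rR_3/\zeta)\,t_0^{m+3/2}},\qquad (c_1,c_2,c_3)=(p_2+p_3r,\;1+3r,\;r). \tag{11}
$$

They do not depend on $\eta$, and they determine the unknowns in four steps.

1. The combination
$$
\frac{A_1A_3}{A_2^2}=\frac{r(p_2+p_3r)}{(1+3r)^2}
$$
contains neither $t_0$ nor $\theta$. Its derivative in $r$ is $[p_2+(3s_2-2s_3)r]/(1+3r)^3>0$, so it determines $r$ uniquely.

2. The ratio $A_1/A_2=t_0c_1/c_2$ gives $t_0$.

3. The value of $A_2$ gives $\theta$. From it follow $\lambda=2\zeta a/\theta$, the temperature $T_c$, and the atom number $N_c\simeq\zeta(3)N_T$.

4. The detected rate $\eta\Phi_c$ gives
$$
\eta\beta\simeq\frac{2\lambda^3\,\eta\Phi_c}{N_T(R_2+rR_3/\zeta)},\qquad L=\frac{3\beta r}{2n_c}. \tag{12}
$$

The efficiency $\eta$ is needed only for the absolute values of $\beta$ and $L$, as in Appendix B of Ref. [1]. Unlike that method, ours uses no TOF signal and needs no assumption of constant temperature or of purely ionizing losses.

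### 4.2. The number of ions required

We model the detected ions as a Poisson process of intensity $\eta\Phi(t)$, recorded in a window $[t_c-K_1t_0,\;t_c+K_2t_0]$. The numbers $K_1,K_2$ are unknown, but lie in a fixed interval $[K_-,K_+]$ with $0<K_-<K_+$. Thus a rough prior location of the threshold is assumed. Let $M=\eta\Phi_ct_0$ be the number of ions detected in a time $t_0$.

Divide the cumulative count by the mean count rate in the window. Fit it by least squares to a quadratic polynomial plus

$$
\sum_{m=1}^3A_m\frac{(t-t_c)_+^{m+5/2}}{\Gamma(m+7/2)},
$$

with $t_c$ and the $A_m$ free. Then apply steps 1–4, using the nearest allowed value of $r$ if step 1 has no solution.

**Theorem 3.** *Assume (A)–(C), let $r$ be bounded, and let $\theta\to0$.*

*(a) If $M\theta^3\to\infty$, the fit gives $t_c$ with error $o(t_0)$, and $T_c$, $N_c$ and $\eta\beta$ with relative error $o(1)$, in probability. The same holds for $\eta L$ if $r$ stays bounded away from zero.*

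*(b) If $M\theta^3$ stays bounded, no estimator using the counts in this window gives $t_c$ with error $o(t_0)$ for all admissible parameters.*

The proof is in Appendix C. In terms of $\Lambda(t-t_c)$, the error in the threshold falls from order $\varepsilon^{2/3}$ in (8) to $o(\varepsilon)$. The condition on the number of ions cannot be weakened.

### 4.3. Range of validity

For He* at 2 μK, $\varepsilon\simeq0.012$ and $\theta\simeq0.064$, so $\theta^{-3}\simeq4\times10^3$. If $\Lambda\sim1\ \mathrm{s}^{-1}$, then $t_0\sim0.1$ s. Such an onset looks abrupt on a record lasting several seconds, in agreement with Ref. [1].

At this value of $\theta$, however, the corrections are substantial. The first term omitted from (3) for $k=1$ is $2\sqrt{2\pi\theta x}$ [10], about half of the retained term $\zeta x$ at $x=1$. Finite-size corrections also matter in the trap of Ref. [2].

The constants in (8), (9) and (11) are therefore limiting values, and are not quantitative predictions for those experiments. A late threshold raises the value of $a$ inferred in Ref. [2], but we do not claim that this explains the difference from Ref. [4].

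## 5. Conclusion

The ion signal crosses the condensation threshold with a continuous slope. In the dilute limit its onset is given by (6) and (7), and its largest curvature occurs well after the threshold. The onset itself locates the threshold and calibrates the cloud in a single run.

Two extensions would be useful. Terms of relative order $\theta^{1/2}$ should be added before fitting He* data, and Eq. (2) allows any better local rate to be inserted. A many-body proof of (C), and of (B) for $k=3$, is not given here and would remove the remaining mean-field input.

## Appendix A. Prediction of the ion rate near the threshold

We prove Theorem 2. Write $\langle x\rangle=1+|x|$.

### A.1. Fixed temperature

By (B) and dominated convergence, $H_k(\nu_c)\to R_k$ and $H_k'(\nu_c)\to S_k$. Rescaling (5) gives

$$
H_k'(\nu_c+\theta x)-H_k'(\nu_c)=\theta^{1/2}\int\mathcal K(x,x')\,h_k(\nu_c+\theta x')\,dx' .
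$$

Let $e(x')$ be the difference between $h_k$ and the leading term of (3). In that leading term the constant contributes nothing, because $\int\mathcal K\,dx'=0$. The beta integral gives

$$
\int\mathcal K(x,x')\frac{(x'_+)^m}{m!}dx'=\frac{x_+^{m+1/2}}{\Gamma(m+3/2)},
$$

so the leading term contributes $\zeta^kF_k'(x)$.

To bound the error, fix $X\ge1$ and take $|x|\le K\theta^{-1/3}$. The kernel vanishes for $x'>x_+$, and $\int|\mathcal K|\,dx'=4\sqrt{|x|/\pi}$.

- On $-X\le x'\le x_+$, (3) gives $|e|=o(1)\langle x\rangle^k$. This region contributes $o(1)\langle x\rangle^{k+1/2}$.
- On $x'<-X$ we have $|e|\le C$, and this region contributes at most $C|x|X^{-1/2}$. For $|x|\le X/2$ this follows from $|\mathcal K|\le C|x||x'|^{-3/2}$. For $|x|>X/2$ it follows from the value of $\int|\mathcal K|\,dx'$.

Let $\theta\to0$, then $X\to\infty$, and integrate over $x$. Uniformly for $|x|\le K\theta^{-1/3}$,

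$$
H_k(\nu_c+\theta x)=H_k(\nu_c)+\theta xH_k'(\nu_c)+\theta^{3/2}\big[\zeta^kF_k(x)+o(1)\langle x\rangle^{k+3/2}\big]. \tag{A.1}
$$

### A.2. Changing temperature

For $|y|\le K\theta^{-1/3}$ the relative change of $T$ is $O(\theta^{2/3})$. Hence $\varepsilon$ and $\nu_c$ change by $O(\theta^{5/3})$.

At each temperature, (A.1) shows that $H_k$ is linear in $\nu$ on $[-\theta,0]$, up to $o(\theta^{3/2})$. By (C), the linear functions at $T(t)$ and at $T_c$ agree to $o(\theta^{3/2})$ at the two points $\nu=0$ and $\nu=-\theta$. Therefore $H_k(\nu_c)$ changes by $o(\theta^{3/2})$ along the ramp, and $H_k'(\nu_c)$ by $o(\theta^{1/2})$.

Since $H_1$ is increasing and $N/T^3$ changes by a relative amount $O(\theta|y|)$, (A.1) implies $|x|\le C\langle y\rangle$ and $|y|\le C\langle x\rangle$. Replacing the instantaneous $\theta$ by its value at $t_c$ in the linear term of (A.1) then costs

$$
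O(\theta^2\langle x\rangle^2)=o(\theta^{3/2})\langle x\rangle^{5/2}.
$$

In the last term it costs a factor $1+o(1)$. So (A.1) holds along the ramp with all coefficients evaluated at $t_c$.

Taylor expansion of $N/N_T$ and the definition of $t_0$ give

$$
H_1=H_1(\nu_c)+\theta yH_1'(\nu_c)+O(\theta^2y^2).
$$

Comparison with (A.1) for $k=1$ proves (6). Using (6) in the linear term of (A.1) gives

$$
H_k=H_k(\nu_c)+\theta yH_k'(\nu_c)+\theta^{3/2}\zeta^k\big[F_k(x)-s_kF_1(x)+o(1)\langle x\rangle^{k+3/2}\big].
$$

Finally, the prefactor $N_T\gamma_k$ in (2) is proportional to $T^{3(k+1)/2}$. Along the ramp it equals its value at $t_c$ times $1+b_k(t-t_c)+O(\theta^2y^2)$, with $b_k$ bounded. Multiplying and summing over $k$ proves (7), since every nonlinear cross term fits within the stated error. ∎

## Appendix B. The local rates

### B.1. Mean-field models

In the model of Ref. [1], $n_0\lambda^3=\nu_+/2\varepsilon$ and $n_t\lambda^3=G(-|\nu|)$. Eq. (1) gives (A) and (B) with $c=0$. For $\nu\le0$ the $h_k$ do not depend on $\varepsilon$, which gives (C).

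In the Hartree–Fock model the normal density $n=h_1$ solves $n=G(\nu-4\varepsilon n)$. In the condensed phase,

$$
n_0\lambda^3=\nu/2\varepsilon-2n_t\lambda^3,\qquad n_t\lambda^3=G(-2\varepsilon n_0\lambda^3).
$$

In the range of (3), $n_t\lambda^3\to\zeta$, which gives (A) and (B) with $c=2$. For $\nu\le0$, differentiation gives $|\partial_\varepsilon n|\le4\zeta G'(\nu)$. Since $J^{3/2}G'\le\zeta(2)$, we obtain $|\partial_\varepsilon H_k|\le4k\zeta^k\zeta(2)$, which is (C).

### B.2. The many-body gas

Set $\hbar=2m=k_B=1$. Let the pair potential $v\ge0$ be bounded, radial, nonzero and of finite range. Each pair ionizes at a weak rate $w(\mathbf r_i-\mathbf r_j)$, where $w$ is radial and nonzero and $0\le w\le Cv$. We treat $w$ to first order. The dilute limit is $T\to0$ at fixed $v$.

For $|s|\le s_0$ small, $v+sw$ is repulsive. Write its scattering length as $a\alpha(s)$. The variational principle for the scattering length gives $8\pi a\alpha'(0)=\int w\varphi^2>0$, where $\varphi$ is the zero-energy scattering solution. This quantity is $\beta/2$.

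Let $P_s(\nu)$ be the pressure for $v+sw$, in units of $T/\lambda^3$. It is convex in $\nu$ and in $s$. The ion production is minus the $s$-derivative of the pressure, the usual link between two-body loss and the energy [11]. Hence

$$
h_1=\partial_\nu P_0,\qquad h_2=-\frac{\partial_sP_s|_{s=0}}{2\varepsilon\alpha'(0)} .
$$

Where a derivative does not exist, any value between the one-sided derivatives is allowed.

We use the following theorem. As $\rho a^3\to0$, uniformly for $\rho\lambda^3$ bounded below by a positive constant, the free energy density at density $\rho$ is

$$
f=f_{\rm id}+4\pi a\big[2\rho^2-(\rho-n_c)_+^2\big](1+o(1)).
$$

The lower bound is due to Seiringer [12]. The upper bound is due to Yin [13] and, in this uniform form, to Basti *et al.* [14]. With $n=\rho\lambda^3$ and $E(n)=2n^2-(n-\zeta)_+^2$, it gives

$$
P_s(\nu)=\max_n\big[\nu n-\phi(n)-\varepsilon\alpha(s)E(n)(1+o(1))\big]. \tag{B.1}
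$$

The ideal-gas term $\phi$ is strictly convex and decreasing for $n<\zeta$, and equals $-\zeta(5/2)$ for $n\ge\zeta$. The exact bracket is concave in $n$, so an interior maximum in the range covered by the theorem is the global one.

We also use Griffiths' lemma [15]: if convex functions converge, their one-sided derivatives converge wherever the limit is differentiable, also along convergent sequences of points. There are three cases.

**(i) $\nu$ tends to a negative limit.** The maximizer tends to $G(\nu)$, and $(P_s-P_{\rm id})/\varepsilon\to-2\alpha(s)G^2$. Hence $h_1\to G$ and $h_2\to G^2$.

**(ii) $\nu=\varepsilon q$, with $q$ bounded.** A density below $\zeta$ by a fixed amount costs a term of order one in (B.1). Therefore

$$
\frac{P_s-\zeta(5/2)}{\varepsilon}\to\max_{n\ge\zeta}\big[qn-\alpha(s)E(n)\big].
$$

The maximizer $n_*=\max(\zeta,\;q/2\alpha-\zeta)$ is unique, so the limit is differentiable. It follows that $h_1\to n_*$ and $h_2\to E(n_*)/2$. For $s=0$ and $q=2\zeta(2+x)$, these limits are $\zeta(1+x_+)$ and $\zeta^2(1+2x_++x_+^2/2)$. This is (3) with $c=2$.

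**(iii) $x\to\infty$, with $x\le K\theta^{-1/3}$.** Put $\nu=\varepsilon xq$ and rescale $n$ by $x$. Then $\rho a^3=n\varepsilon^3\to0$, and

$$
\frac{P_s-\zeta(5/2)}{\varepsilon x^2}\to\frac{q^2}{4\alpha(s)} .
$$

At $q\to2\zeta$ this gives $h_1/x\to\zeta$ and $h_2/x^2\to\zeta^2/2$, again in agreement with (3).

Every sequence in the ranges of (B) has a subsequence of one of these types. This proves the uniformity.

It remains to prove the bounds. Local boundedness follows from convexity. For $\nu<0$, repulsion gives $P_s\le P_{\rm id}$, so $h_1(\nu)\le P_{\rm id}(\nu+1)\le Ce^\nu$ for $\nu<-1$. On $[-1,\nu_c]$, monotonicity and (ii) bound $h_1$.

For $h_2$, we use convexity in $s$ and then the Peierls–Bogoliubov inequality with the ideal Gibbs state. For $\nu<0$,

$$
-\partial_sP_s|_{s=0}\le\frac{P_{-s_0}-P_0}{s_0}\le\frac{P_{\rm id}-P_0}{s_0}\le\frac{\varepsilon\,G^2\int v}{4\pi as_0}.
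$$

Thus $h_2\le CG^2$ for $\nu<0$, and (ii) covers $0\le\nu\le\nu_c$. ∎

## Appendix C. Measurement with a finite number of ions

We prove Theorem 3. It suffices to consider subsequences along which $K_1$, $K_2$ and $r$ converge. Rescale the window to $0\le z\le1$, and let $z_c$ be the limiting position of the threshold. The fitted position $z'$ ranges over a fixed compact interval in $(0,1)$ containing all admissible values.

**(a)** By Kolmogorov's inequality, the normalized cumulative count differs from its mean by $O(M^{-1/2})=o(\theta^{3/2})$ in probability, uniformly in $z$. Subtract the true quadratic background and divide by $\theta^{3/2}$. By (10), the data then converge uniformly to a function

$$
\psi(z)=\sum_{m=1}^3d_m(z-z_c)_+^{m+5/2},\qquad d_1,d_2>0 .
$$

The fit commutes with this subtraction and division. Since $\psi$ belongs to the fitted family, the best fit converges to $\psi$ in $L^2[0,1]$.

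For each $z'$, the six functions $1$, $z$, $z^2$ and $(z-z')_+^{m+5/2}$, $m=1,2,3$, are linearly independent. They depend continuously on $z'$, so their Gram matrix has a uniformly bounded inverse. The fitted coefficients are therefore bounded, and every limit point of the fitted parameters represents $\psi$.

A member of the family is analytic away from $z'$, whereas $\psi$ is not analytic at $z_c$. Hence $z'\to z_c$, and linear independence gives convergence of the coefficients.

Steps 1–4 of Section 4.1 are continuous in these coefficients, after the common scales $\theta^{3/2}$ and $t_0$ are factored out. The mean count rate equals $\eta\Phi_c(1+o(1))$ in probability. This proves (a).

**(b)** Choose $K_1,K_2$ inside $(K_-,K_+)$. Compare the experiment with a copy delayed by $\kappa t_0$, with $\kappa>0$ fixed and small enough that the same window is admissible for both. In the copy, multiply both rate constants by

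$$
(1-B\kappa t_0/\Phi_c)^{-1}=1+O(\theta).
$$

By (10), the two intensities $I_1$ and $I_2$ then differ by a relative amount $O(\theta^{3/2})$ throughout the window. The relative entropy of the two Poisson processes satisfies

$$
D\le\int\frac{(I_1-I_2)^2}{I_2}\,dt=O(M\theta^3).
$$

For any test between two distributions, the two error probabilities sum to at least $e^{-D}/2$ [16]. An estimator with error $o(t_0)$ would give a test whose error probabilities both tend to zero. This is impossible when $M\theta^3$ is bounded. ∎
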